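# The sharp rate of homogenization for random quasiconformal mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii and Marković proved that the solution of the Beltrami equation with an i.i.d. coefficient on a grid of mesh $\delta$ converges in probability to an affine map. We prove that the uniform error is asymptotic to a deterministic constant times $\delta\log(1/\delta)$, and that the constant is positive unless the coefficient is deterministic. We also identify the Gaussian fluctuations. No ellipticity or moment assumption is made.

## 1. Introduction

Let $\lambda$ be a probability measure on the open unit disk $\mathbb D$. Give each cell of the grid $\delta\mathbb Z^2$ an independent value with law $\lambda$, and call the resulting function $\mu_\delta$. Almost surely there is a unique locally quasiconformal homeomorphism $w_\delta$ of $\mathbb C$ onto itself that fixes $0,1$ and solves $\bar\partial w_\delta=\mu_\delta\,\partial w_\delta$ [IM, §7]. The distortion need not have any finite moment.

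### Previous results

Ivrii and Marković [IM, Theorem 1.1] proved, for every $\lambda$, that $w_\delta$ converges locally uniformly in probability to a real-linear map
$$A(z)=\frac{z+\mu_\lambda\bar z}{1+\mu_\lambda}.$$
Astala, Rohde, Saksman and Tao [ARST] proved almost sure convergence along $\delta=2^{-j}$ for more general random coefficients, with bounded distortion or exponential tails. Iofin [Io] extended the theorem of [IM] to periodic partitions. These convergence theorems state no rate.

If $\lambda$ has compact support in $\mathbb D$, the components of $w_\delta$ solve a uniformly elliptic equation in divergence form. The theory of Armstrong, Kuusi and Mourrat [AKM, Chapters 4 and 5] and of Gloria and Otto [GO2] then gives $\sqrt{\log}$ growth of the corrector and a Gaussian scaling limit. A union bound yields an upper bound of order essentially $\delta\log(1/\delta)$ for the uniform error, with an unspecified constant. Among degenerate models, Dario [Da] proved the $\sqrt{\log}$ bound on planar percolation clusters, with stretched exponential moments.

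### New results

In (4.1) we define a centered complex random variable $\xi_0$, with all moments finite, that measures the effect at infinity of resampling one cell. Put
$$\sigma^2=\frac{\pi\,\mathbb E|\xi_0|^2}{\det A},\qquad \sigma\ge0.$$

**Theorem 1.** *Let $\lambda$ be any probability measure on $\mathbb D$. For every compact set $K\subset\mathbb C$ with nonempty interior,*
$$\frac{\|w_\delta-A\|_{C(K)}}{\delta\log(1/\delta)}\longrightarrow 2\sigma\qquad\text{in probability as }\delta\to0 .$$
*Moreover, $\sigma>0$ unless $\lambda$ is a point mass.*

**Theorem 2.** *Let $\lambda$ be any probability measure on $\mathbb D$.*

*(a) Let $(G_z)_{z\in\mathbb C}$ be independent complex Gaussians with independent standard real and imaginary parts. In the sense of finite-dimensional distributions,*
$$\frac{w_\delta(z)-Az}{\delta\sqrt{\log(1/\delta)}}\ \Longrightarrow\ \sigma\bigl(G_z-G_0-(G_1-G_0)Az\bigr).$$

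*(b) Let $W$ be white noise with values in $\mathbb C=\mathbb R^2$ and with the covariance matrix of $\xi_0$. Jointly against any finite family of test functions in $C_c^\infty$,*
$$\delta^{-1}(\bar\partial-\mu_\lambda\partial)w_\delta\ \Longrightarrow\ \pi(1+\mu_\lambda)W .$$

To my knowledge, Theorem 1 is new even in the uniformly elliptic case, for example when $\lambda$ has two atoms. For general $\lambda$ I know of no earlier rate or fluctuation result. The circle packing theorem of [IM] is not considered here.

### Method

The area theorem bounds the effect of changing one cell, however degenerate the coefficient is. This gives an algebraic rate (§3), and then an expansion of the error as a log-correlated martingale sum (§4). The main difficulty in Theorem 1 is that rare local defects might contribute to the maximum at the same order as the Gaussian field. We exclude this in §5.

Several ideas are borrowed. The percolation argument in Lemma 4 follows [IM], who credit Mathieu. Resampling inequalities in homogenization go back to Naddaf and Spencer and to [GO1]. A lexicographic martingale was used for effective conductances in [BSW]. Lemma 10 uses Vitushkin's localization of the $\bar\partial$ operator. The comparison of maxima in §6 is a randomized Lindeberg argument with a smooth maximum, in the spirit of [CCK, DZ].

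## 2. Notation and tools

We work on the unit grid. Let $Q_x=x+[0,1]^2$ for $x\in\mathbb Z^2\subset\mathbb C$, and let $\omega=(\omega_x)$ be the values of the coefficient. Put $w=w_1$ and $N=1/\delta$. We may take $w_\delta(z)=w(Nz)/w(N)$.

A superscript $x$ means that $\omega_x$ has been replaced by an independent copy $\omega_x'$. We write $|E|$ for area, $\langle z\rangle=1+|z|$, and $\operatorname{osc}_E f=\operatorname{diam}f(E)$. Constants $c,C$ depend only on $\lambda$ unless stated otherwise.

We write $Y=\mathcal O(\theta)$ if $\|Y\|_p\le Cp^C\theta$ for all $p\ge2$. Equivalently, $|Y|/\theta$ has a stretched exponential tail. This notation is compatible with sums, products, integrals and conditional expectations. The maximum of $n\ge2$ variables that are uniformly $\mathcal O(\theta)$ is $\mathcal O(\theta\log^Cn)$.

We use three inequalities from probability.

**(P1)** [BBLM, Theorem 2]. For an integrable function $Z$ of independent variables and $p\ge 2$,
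$$\|Z-\mathbb EZ\|_p\le C\sqrt p\,\Bigl\|\Bigl(\sum_x|Z-Z^x|^2\Bigr)^{1/2}\Bigr\|_p .$$
The case of countably many variables follows from the finite case by conditioning and Jensen's inequality.

**(P2)** (Burkholder). Martingale differences satisfy $\|\sum d_x\|_p\le Cp\,(\sum\|d_x\|_p^2)^{1/2}$ for $p\ge2$.

**(P3)** [McD]. Let $d_\gamma(\omega,\tilde\omega)=\sum_x\gamma_x1_{\omega_x\ne\tilde\omega_x}$, with finitely many nonzero weights $\gamma_x\ge0$. If $\mathcal A$ is compact and $\mathbb P(\mathcal A)\ge\frac12$, then
$$\mathbb P\bigl(d_\gamma(\omega,\mathcal A)\ge u\bigr)\le2\exp\Bigl(-\frac{u^2}{2\sum\gamma_x^2}\Bigr).$$

We also use three classical facts about quasiconformal maps [Ah, AIM]. Call a homeomorphism $g$ of $\mathbb C$ *principal* if it is holomorphic near infinity with $g(z)=z+b/z+O(z^{-2})$. We call $b$ its *residue*.

**(Q1)** If $f$ is a locally quasiconformal homeomorphism of $\mathbb C$ with pointwise distortion $K_f$, and $u$ is Lipschitz with compact support, then $\int|\nabla(u\circ f^{-1})|^2\le\int K_f|\nabla u|^2$.

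**(Q2)** (Teichmüller). If a ring domain has capacity at most $M$, bounded complementary component $E$ and unbounded complementary component $E'$, then $\operatorname{dist}(E,E')\ge c(M)\operatorname{diam}E$.

**(Q3)** Suppose Beltrami coefficients are supported in a fixed disk, are bounded by a fixed $k<1$, and converge almost everywhere. Then their principal solutions converge uniformly to that of the limit. Hence so do the residues.

**Lemma 3.** *Let $g$ be principal and holomorphic outside $\bar B(a,d)$, and put $v=g-\mathrm{id}$. Then $|b|\le d^2$, and $|v(z)|\le Cd^2/(d+|z-a|)$ for all $z$. If $|z-a|,|z'-a|\ge r\ge2d$, then*
$$\Bigl|v(z)-\frac b{z-a}\Bigr|\le\frac{Cd^3}{r^2},\qquad |v(z)-v(z')|\le\frac{Cd^2}{r^2}|z-z'| .$$

*Proof.* By the area theorem, $v(z)=\sum_{n\ge1}b_n(z-a)^{-n}$ with $|b_n|\le d^{n+1}$. This gives all the bounds outside $B(a,2d)$, and $|v|\le d$ on its boundary. Since $g$ is a homeomorphism, it maps $B(a,2d)$ into $\bar B(a,3d)$. ∎

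## 3. An algebraic rate

Put $D(z,r)=\operatorname{diam}w(\bar B(z,r))$ and $D_x=\operatorname{diam}w(Q_x)$.

**Lemma 4.** *There are $\alpha\in(0,1)$ and a random $X=\mathcal O(1)$, $X\ge100$, such that for all $z$ and all $r\ge X\log(3+|z|)$,*
$$\operatorname{dist}\bigl(w(\bar B(z,r)),\,w(\mathbb C\setminus B(z,2r))\bigr)\ge cD(z,r),\tag{3.1}$$
$$2^\alpha D(z,r)\le D(z,2r)\le CD(z,r).\tag{3.2}$$
*Moreover, put $s_R=X\log(20R)$ for $R\ge1$. If $|z|\le R$ and $s_R\le r\le10R$, then*
$$\sum_{x\in B(z,r)}D_x^4\le Cs_R^4\,r^{-2\alpha}D(z,r)^4.\tag{3.3}$$

*Proof.* Call $Q_x$ *yellow* if $|\omega_x|>k$. Choose $k<1$ so that the probability $q$ of this event satisfies $64q^{1/8}\le e^{-1}$. Call a lattice vertex *wet* if it is a corner of a yellow cell, and *dry* otherwise.

A self-avoiding path with $n$ vertices touches at most $4n$ cells. If half its vertices are wet, at least $n/8$ of these cells are yellow. The probability that such a path starts at a given vertex is at most $4^n2^{4n}q^{n/8}\le e^{-n}$. So there is $X_0=\mathcal O(1)$, $X_0\ge1$, such that every self-avoiding path from any $x$ with at least $X_0\log(3+|x|)$ vertices is at least half dry.

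Take $X=CX_0^2$ with $C$ large. Then $r\ge X\log(3+|z|)$ implies $r/2\ge X_0\log(3+|z|+3r)$.

Fix $z'\in\bar B(z,r)$. Let $d(y)$ be the least number of dry vertices on a lattice path from $\bar B(z',r+2)$ to $y$, not counting the first vertex. Then $d$ changes by at most one along an edge, and it takes the same value at all corners of a yellow cell. Also $d(y)\ge r/4$ when $|y-z'|\ge2r-2$.

Interpolate $(1-4d/r)_+$ bilinearly. The resulting function is $C/r$-Lipschitz, equals $1$ on $\bar B(z',r)$, vanishes outside $B(z',2r)$, and is constant on each yellow cell. By (Q1) and (Q2), (3.1) holds with center $z'$.

In particular, $w(B(z,2r))$ contains the $cD(z,r)$-neighborhood of $w(\bar B(z,r))$. This gives the lower bound in (3.2), and also
$$|w(B(z,2r))|\ge cD(z,r)^2 .$$
For $z'\in\partial B(z,r)$, apply (3.1) with center $z'$ to $z'$ and its antipode. This gives $D(z',r)\le CD(z,r)$, and hence the upper bound in (3.2).

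Finally let $s=s_R$. For $x\in B(z,r)$, (3.2) gives $D_x\le D(x,s)\le C(s/r)^\alpha D(z,r)$. Also
$$\sum_{x\in B(z,r)}D_x^2\le C\sum_{x\in B(z,r)}|w(B(x,2s))|\le Cs^2|w(B(z,3r))|\le Cs^2D(z,r)^2 .$$
These two bounds imply (3.3). ∎

For $y,a\in\mathbb Z^2$ with $a\neq0$, define the midpoint defect
$$\zeta(y,a)=\frac{w(y+a)+w(y-a)-2w(y)}{w(y+a)-w(y-a)} .$$

**Lemma 5.** $\min(1,|\zeta(y,a)|)=\mathcal O(|a|^{-\alpha/2})$.

*Proof.* By stationarity take $y=0$. Put $R=|a|$, and let $\Delta_2$ and $\Delta_1$ be the numerator and denominator of $\zeta$. Set
$$Z=\frac{\Delta_2}{\max(|\Delta_1|,|\Delta_2|)}\cdot\frac{\overline{\Delta_1}}{|\Delta_1|} .$$
Then $|Z|=\min(1,|\zeta|)$, and $Z$ is unchanged when $w$ is followed by a complex affine map. The map $w(-z)$ has coefficient $\mu_1(-z)$, which has the same law as $\mu_1$. This substitution changes the sign of $Z$, so $\mathbb EZ=0$. By (P1), it suffices to prove $\sum_x|Z-Z^x|^2=\mathcal O(R^{-\alpha})$.

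Up to a complex affine map, resampling $\omega_x$ replaces $w$ by $g\circ w$, where $g$ is principal and holomorphic outside $\bar B(w(x),D_x)$. With $\Delta_i^x$ computed from $g\circ w$,
$$|Z-Z^x|\le C\,\frac{|\Delta_2-\Delta_2^x|}{|\Delta_1|+|\Delta_2|}+C\,\frac{|\Delta_1-\Delta_1^x|}{|\Delta_1|} .$$
Choose $r_*=CX^2$ so that $s_r\le r/10$ for $r\ge r_*$.

*Far cells.* Let $r\le|x|<2r$ with $r\ge4\max(R,r_*)$. By Lemma 4, $|w(x)-w(y)|\ge cD(0,2r)$ for $y\in\{0,\pm a\}$. Hence
$$|Z-Z^x|\le CD_x^2/D(0,2r)^2 .$$
This follows from the last bound of Lemma 3 if $2D_x\le cD(0,2r)$, and from $|Z|\le1$ otherwise. By (3.3), these cells contribute at most $Cs_r^4r^{-2\alpha}$. Summing dyadically over $r$ gives at most $CX^4R^{-\alpha}$.

*Remaining cells.* If $R<r_*$, they contribute at most $Cr_*^2\le Cr_*^3R^{-\alpha}$. Suppose $R\ge r_*$, so that $|x|<4R$, and put $s=s_R$. Lemma 4 gives $|\Delta_1|\ge cD(0,R)$. By Lemma 3,
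$$|Z-Z^x|\le\frac C{D(0,R)}\sum_{y\in\{0,\pm a\}}\frac{D_x^2}{D_x+|w(x)-w(y)|} .$$
Fix $y$. By Lemma 4, for $2s\le r\le5R$ the cells with $r\le|x-y|<2r$ contribute at most
$$Cs^4r^{-2\alpha}\frac{D(y,2r)^2}{D(0,R)^2}\le Cs^4R^{-2\alpha}$$
to the sum of squares. The cells with $|x-y|<2s$ contribute at most $Cs^2D(y,3s)^2/D(0,R)^2\le Cs^4R^{-2\alpha}$. There are $O(\log R)$ dyadic scales, so the total is at most $CX^4R^{-\alpha}$. ∎

**Proposition 6.** *Let $\kappa=\alpha/4$. Almost surely $w$ has a complex multiple $F$ such that*
$$|F(z)-Az|\le\mathcal X\langle z\rangle^{1-\kappa}\quad\text{for all }z,\qquad\text{where }1\le\mathcal X=\mathcal O(1).$$

*Proof.* By Lemma 5 and a union bound, there is $r_0=\mathcal O(1)$, $r_0\ge r_*$, such that $|\zeta(y,a)|\le|a|^{-\kappa}\le\frac12$ whenever $|a|\ge r_0$ and $|y|\le|a|^2$.

Since $2w(a)=w(2a)(1-\zeta(a,a))$, the limit $\Lambda(a)=\lim_n2^{-n}w(2^na)$ exists and is nonzero for every lattice point $a\ne0$. Moreover,
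$$w(a)=\Lambda(a)\bigl(1+O(|a|^{-\kappa})\bigr)\qquad(|a|\ge r_0).$$
Since $\zeta(2^ny,2^na)\to0$, we have $\Lambda(y+a)+\Lambda(y-a)=2\Lambda(y)$. As $\Lambda(0)=0$, the map $\Lambda$ is additive and extends to a real-linear map.

By (3.1), $|\Lambda(a)|\ge c|\Lambda(a')|$ whenever $|a'|\le|a|/2$. So $A_0=\Lambda/\Lambda(1)$ satisfies $c|z|\le|A_0z|\le C|z|$.

Put $F=w/\Lambda(1)$. For $|x|\ge r_0$, Lemma 4 gives $\operatorname{diam}F(Q_x)\le C(s_{|x|}/|x|)^\alpha|F(x)|$. This proves the estimate, with $A_0$ in place of $A$, for $|z|\ge r_0+2$. Inside that disk $|F|\le\mathcal O(1)$, because $F$ is a homeomorphism.

Finally, $A_0(z)=\lim_{N\to\infty}w(Nz)/w(N)$. So $A_0=A$ by [IM, Theorem 1.1]. ∎

The map $F=F_\omega$ is the unique homeomorphic solution with $F(0)=0$ and $F(z)=Az+o(|z|)$. Hence shifting $\omega$ by $x\in\mathbb Z^2$ replaces $F$ by $F(x+\cdot)-F(x)$.

Put $\phi=F-A$. Then $\mathbb E\phi(z+x)=\mathbb E\phi(z)+\mathbb E\phi(x)$ for $x\in\mathbb Z^2$. Since $\mathbb E\phi$ is sublinear, it vanishes on $\mathbb Z^2$. It is therefore periodic and bounded. We also record that
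$$N\bigl(w_\delta(z)-Az\bigr)=\frac N{F(N)}\bigl(\phi(Nz)-\phi(N)Az\bigr),\qquad\frac N{F(N)}\to1\ \text{ a.s.}\tag{3.4}$$

## 4. A martingale expansion

If $\omega$ and $\tilde\omega$ differ in finitely many cells, then $F_{\tilde\omega}\circ F_\omega^{-1}$ is a principal map plus a constant. Let $b(\omega,\tilde\omega)$ be its residue. Residues add under composition. So, with the values outside a finite set $U$ frozen,
$$b(\omega,\tilde\omega)=H(\tilde\omega)-H(\omega)$$
for some function $H$ on $\mathbb D^U$. This function is bounded by Lemma 3 and continuous by (Q3).

Order $\mathbb Z^2$ lexicographically, and let $\mathcal F_x$ be generated by $(\omega_y)_{y\preceq x}$. Define
$$b_x=b(\omega^x,\omega),\qquad \xi_x=\mathbb E[b_x\mid\mathcal F_x].\tag{4.1}$$
Both are $\mathcal O(1)$, by Lemma 3 and Proposition 6. Exchanging $\omega_x$ and $\omega_x'$ changes the sign of $b_x$. So the $\xi_x$ are stationary martingale differences.

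Recall the Hoeffding decomposition $Z=\sum_SZ_S$ of $Z\in L^2$, indexed by finite sets $S\subset\mathbb Z^2$. Here $Z_S$ depends only on $\omega_S$ and has mean zero in each of these coordinates. The variable $\mathbb E[Z-Z^x\mid\mathcal F_x]$ is the sum of the components with $\max S=x$. Therefore
$$Z-\mathbb EZ=\sum_x\mathbb E[Z-Z^x\mid\mathcal F_x]\quad\text{in }L^2.\tag{4.2}$$

For $\ell\geq 1$ let
$$k_\ell(z)=\frac{\overline{Az}}{\max(|Az|,\ell)^2} .$$
This is the average of $1/A$ over the ellipse $\{y:|A(y-z)|\le\ell\}$. It equals $1/Az$ when $|Az|\ge\ell$.

**Proposition 7.** *For every $z\in\mathbb C$,*
$$\phi(z)=\mathbb E\phi(z)+\sum_x\xi_x\bigl(k_1(z-x)-k_1(-x)\bigr)+e(z)-e(0),\tag{4.3}$$
*where $e(z)=\sum_xe_x(z)$ is a sum of martingale differences with $e_x(z)=\mathcal O(\langle z-x\rangle^{-1-\kappa})$. Consequently, for $R\ge2$,*
$$\phi(z)=\mathcal O\bigl(\sqrt{\log(2+|z|)}\bigr),\qquad\sup_{B(0,R)}|\phi|=\mathcal O(\log^CR).\tag{4.4}$$

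*Proof.* Put $v_x=F-F^x-\lim_{z\to\infty}(F-F^x)(z)$. Then $v_x=(g-\mathrm{id})\circ F^x$, where $g$ is principal with residue $b_x$ and is holomorphic outside $F^x(Q_x)$. We claim that
$$v_x(z)=b_xk_1(z-x)+\mathcal O(\langle z-x\rangle^{-1-\kappa}).$$

Let $\rho$ be the variable $\mathcal X$ for the configuration $\omega^x$ shifted by $x$. Then $\operatorname{diam}F^x(Q_x)\le C\rho$. If $\langle z-x\rangle^\kappa\ge C\rho$, Lemma 3 and Proposition 6 bound the error by $C\rho^3\langle z-x\rangle^{-1-\kappa}$. Otherwise the error is at most $C\rho^2\le C\rho^{3+1/\kappa}\langle z-x\rangle^{-1-\kappa}$. This proves the claim.

Set $e_x(z)=\mathbb E[v_x(z)-b_xk_1(z-x)\mid\mathcal F_x]$. These are martingale differences, since $v_x$ also changes sign when $\omega_x$ and $\omega'_x$ are exchanged. As $\phi(z)-\phi^x(z)=v_x(z)-v_x(0)$, formula (4.3) follows from (4.2).

The first bound in (4.4) follows from (P2). For the second, take a maximum over lattice points and use $\operatorname{osc}_{Q_x}\phi=\mathcal O(1)$. ∎

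**Lemma 8.** *If $\lambda$ is not a point mass, then $\sigma>0$.*

*Proof.* Suppose $\xi_0=0$. Put $\beta_x=\mathbb E[b_x\mid\omega]$, and let $\mathbb E_x$ denote averaging over $\omega_x$. For any finite $U\ni x$ we have $\beta_x=(1-\mathbb E_x)H$. Hence
$$\mathbb E_x\beta_x=0,\qquad(1-\mathbb E_y)\beta_x=(1-\mathbb E_x)\beta_y .$$
So $(\beta_x)_S$ vanishes if $x\notin S$, and is the same for all $x\in S$. For $x=\max S$ it equals $(\xi_x)_S=0$. Thus every $\beta_x$ vanishes.

It follows that, for every finite $U$ and almost every configuration outside $U$, the function $H$ is almost surely constant. By continuity it is constant on $(\operatorname{supp}\lambda)^U$.

Take distinct $s,s'\in\operatorname{supp}\lambda\subset\mathbb D$, and put $A_s(z)=z+s\bar z$. Let $U_n$ be the union of the cells contained in $A_s^{-1}B(0,n)$. For $n'>n$, take the value $s$ on $U_{n'}$ and an exterior configuration as above. Changing $s$ to $s'$ on $U_n$ then has residue zero.

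The map $F\circ A_s^{-1}$ is univalent on $B(0,n'-C)$. By Koebe's theorem, after division by its derivative at $0$, it tends to the identity as $n'\to\infty$. By (Q3), the principal map with coefficient $\nu1_{A_s(U_n)}$ has residue zero, where $\nu=(s'-s)/(1-\bar ss')\neq0$.

Rescale by $n$ and let $n\to\infty$. Then the principal map with coefficient $\nu1_{\mathbb D}$ has residue zero. But this map is $z+\nu\bar z$ in $\mathbb D$ and $z+\nu/z$ outside, a contradiction. ∎

Next we replace the $\xi_x$ by independent variables. Tile $\mathbb Z^2$ by $m\times m$ blocks $J$, choose a corner $x_J$ of each, and put
$$\eta_J=\sum_{x\in J}\mathbb E[\xi_x\mid\omega_J].$$

**Lemma 9.** *The $\eta_J$ are i.i.d., centered and $\mathcal O(m)$. For deterministic square-summable $(a_J)$,*
$$\sum_Ja_J\Bigl(\sum_{x\in J}\xi_x-\eta_J\Bigr)=\mathcal O\bigl(\sqrt m\,\|a\|_2\bigr).\tag{4.5}$$
*The covariance matrices of $\eta_J/m$ and $\xi_0$ differ by $O(m^{-1/2})$.*

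*Proof.* We first show that $b_0-b_0^y=\mathcal O(|y|^{-2})$ for $y\ne0$. Put
$$g=F\circ(F^0)^{-1},\quad\tilde g=F^y\circ(F^{0y})^{-1},\quad f_1=F^{0y}\circ(F^0)^{-1},\quad f_2=F^y\circ F^{-1}.$$
These maps fix $0$, and $\tilde g\circ f_1=f_2\circ g$. Let $\rho=\mathcal O(1)$ bound $\mathcal X$ and the diameters of the images of $Q_0$ and $Q_y$, for all four configurations.

Suppose $|y|^\kappa\ge C'\rho$ with $C'$ large. By Lemma 3, $|g|\le C\rho$ on the circle $|p|=2\rho$. Also $f_1,f_2$ are holomorphic on $B(0,2C\rho)$, with $f_i'=1+O(\rho^2|y|^{-2})$ there. Computing residues by contour integrals gives
$$b_0^y-b_0=\frac1{2\pi i}\oint_{|p|=2\rho}\bigl(f_2(g(p))f_1'(p)-g(p)\bigr)\,dp=O(\rho^4|y|^{-2}).$$
If $|y|^\kappa<C'\rho$, then $|b_0-b_0^y|\le2\rho^2\le C\rho^{2+2/\kappa}|y|^{-2}$. This proves the claim.

For $x\in J$, apply (P1) to $b_x$ conditionally on $(\omega_J,\omega_x')$, and then condition on $\mathcal F_x$. This gives
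$$\xi_x-\mathbb E[\xi_x\mid\omega_J]=\mathcal O\bigl(\operatorname{dist}(x,\mathbb Z^2\setminus J)^{-1}\bigr).$$
These variables are martingale differences, and $\sum_{x\in J}\operatorname{dist}(x,\mathbb Z^2\setminus J)^{-2}\le Cm$. So (P2) gives (4.5). The size and covariance of $\eta_J$ follow from (4.5) for a single block, (P2), and the orthogonality of martingale differences. ∎

## 5. Local oscillations are negligible

The tails in (4.4) are too weak to determine the maximum. We need to show that an oscillation of size $\varepsilon\log N$ over a polylogarithmic distance has probability $o(N^{-2})$.

We begin with a deterministic lemma. It concerns a map that is conformal except on a sparse set, where it is mildly controlled, and on a set of small total length, where it is not controlled at all.

**Lemma 10.** *There are absolute constants $c_*\in(0,1)$ and $C_*$ such that the following holds for $0<\varepsilon<1$ and $t\ge t_0(\varepsilon)$. Let $h=t^{1/100}$, $t^2\le L\le e^h$, and $z_1,z_2\in B(0,c_*L)$. Let $g$ be a locally quasiconformal homeomorphism of $\mathbb C$. Put $v=g-\mathrm{id}$ and $o_y=\operatorname{diam}g(B(y,h))$. Suppose $h\mathbb Z^2\cap B(0,4L)$ is partitioned into sets $Y_0,Y_1,Y_2$ such that:*

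1. *$g$ is holomorphic on $B(y,2h)$ for $y\in Y_0$;*
2. *$o_y^2\le h^3|g(B(y,2h))|$ for $y\in Y_1$;*
3. *$\#(Y_1\cap B(z_i,r))\le t^{0.6}r$ for $r\ge h$ and $i=1,2$;*
4. *$h\,\#Y_2\le\varepsilon t$.*

*Then*
$$|v(z_1)-v(z_2)|\le\tfrac12\operatorname{osc}_{B(0,4L)}v+C_*\varepsilon t .$$

*Proof.* Constants in this proof are absolute. Put $T=\varepsilon t+\operatorname{osc}_{B(0,4L)}v$. After adding a constant to $g$, we have $|v|\le T$ on $B(0,4L)$. Thus $h+o_y\le CT$ for every $y$ used below.

Fix $z\in\{z_1,z_2\}$. Let $(\chi_y)_{y\in h\mathbb Z^2}$ be a smooth nonnegative partition of unity, with $\chi_y$ supported in $B(y,h)$ and $|\nabla\chi_y|\le C/h$.

**Step 1: an area estimate.** We claim that
$$\sum_{y\in Y_1\cap B(z,r)}h(h+o_y)\le t^{-0.1}rT\qquad(\varepsilon t\le r\le2L).\tag{5.1}$$
Let $n=\#(Y_1\cap B(z,r))$ and $\mathcal E=\sum_{Y_1\cap B(z,r)}o_y^2$. Put
$$I_y=\int\chi_y\operatorname{Jac}g\ge0,\qquad j_y=\int\chi_y\operatorname{Jac}v .$$
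We use the identity $\operatorname{Jac}v=\operatorname{Jac}g-1-2\operatorname{Re}\partial v$.

The function $\Theta=\sum_{y\in B(z,r+3h)}\chi_y$ equals $1$ on $B(z,r)$, vanishes outside $B(z,r+4h)$, and has $\int|\nabla\Theta|\le Cr$. Also $g(B(z,r+4h))\subset B(z,r+4h+T)$. Integrating by parts,
$$\sum_{y\in B(z,r+3h)}j_y\le\pi(r+4h+T)^2-\pi r^2+CrT\le C(rT+T^2).$$

We now bound the individual terms from below. For $y\in Y_0$ we have $\operatorname{Jac}v=|g'-1|^2$ on $B(y,h)$, so
$$j_y\ge\max\bigl(0,\tfrac12I_y-Ch^2\bigr).$$
For the other $y$, integration by parts against $v-v(y)$ gives
$$j_y\ge I_y-Ch(h+o_y).$$
The errors $Ch(h+o_y)$ from $Y_1\cap B(z,r)$ sum to at most $C(h^2n+h\sqrt{n\mathcal E})$. There are at most $Cr/h$ other points of $Y_1\cup Y_2$ in $B(z,r+3h)$, and their errors sum to at most $CrT$.

Let $\mathcal N$ be the set of grid points at distance less than $3h$ from $Y_1\cap B(z,r)$. It has at most $Cn$ elements. By hypothesis 2 and the preceding bounds,
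$$\mathcal E\le Ch^3\sum_{y\in\mathcal N}I_y\le Ch^3\bigl(rT+T^2+h^2n+h\sqrt{n\mathcal E}\bigr).$$
Since $r,T\ge\varepsilon t$ and $n\le t^{0.6}r$, it follows that
$$\mathcal E\le Ch^8(rT+T^2+n)\le Ch^8\,\frac{rT^2}{\varepsilon t}.$$
Thus $h\sqrt{n\mathcal E}\le C\varepsilon^{-1/2}t^{-0.15}rT$ and $h^2n\le\varepsilon^{-1}t^{-0.38}rT$. This proves (5.1) for large $t$.

**Step 2: averages.** Let $\varphi\ge0$ be smooth and radial, supported in $\mathbb D$, with integral $1$. Put $\varphi_r=r^{-2}\varphi(\cdot/r)$ and $v_r=v*\varphi_r$.

The Cauchy transform $\Gamma_r$ of $\varphi_r-\varphi_{2r}$ vanishes outside $B(0,2r)$, by the mean value property. It satisfies $|\Gamma_r|\le C/r$ and $|\nabla\Gamma_r|\le C/r^2$. Since $\bar\partial\Gamma_r=\varphi_r-\varphi_{2r}$,
$$v_r(z)-v_{2r}(z)=\sum_y\int(v-v(y))\,\bar\partial\bigl(\chi_y\Gamma_r(\cdot-z)\bigr).$$
The terms with $y\in Y_0$ vanish. Each other term is at most $Ch(h+o_y)/r$ in absolute value. By (5.1) and hypothesis 4,
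$$|v_r(z)-v_{2r}(z)|\le CT\bigl(t^{-0.1}+\varepsilon t/r\bigr)\qquad(\varepsilon t\le r\le L/2).$$
Let $M\ge10$ be an absolute constant to be chosen. Pick $r_0\in[M\varepsilon t,2M\varepsilon t)$ of the form $2^{-j}L$. Summing over dyadic scales, and using $\log L\le h$,
$$|v_{r_0}(z)-v_L(z)|\le CT\bigl(ht^{-0.1}+1/M\bigr).\tag{5.2}$$
Also, since $|\nabla v_L|\le CT/L$ on $B(0,L)$,
$$|v_L(z_1)-v_L(z_2)|\le Cc_*T.\tag{5.3}$$

**Step 3: the smallest scale.** Let $d=\operatorname{diam}g(B(z,r_0))$, so that $|v(z)-v_{r_0}(z)|\le d+2r_0$. For $r_0\le r\le Mr_0$,
$$d\le\operatorname{diam}g(\partial B(z,r))\le\sum_{y:\,B(y,h)\cap\partial B(z,r)\ne\emptyset}o_y .$$
The radii for which this sum involves $Y_2$ have $dr/r$-measure at most $2/M$. Integrating over the other radii gives
$$d\log M\le C\sum_{\substack{y\in Y_0\cup Y_1\\ r_0/2<|y-z|<Mr_0+h}}\frac{h\,o_y}{|y-z|} .$$
By (5.1), the part from $Y_1$ is at most $CMt^{-0.1}T$.

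For $y\in Y_0$, the mean value inequality for $|g'|^2$ gives $o_y^2\le C|g(B(y,2h))|$. These areas sum to at most $C(Mr_0+T)^2$. By Cauchy–Schwarz, the part from $Y_0$ is at most $C(Mr_0+T)\sqrt{\log M}$.

Combining this with (5.2) and (5.3),
$$|v(z_1)-v(z_2)|\le CT\Bigl(c_*+\frac1{\sqrt{\log M}}+(M+h)t^{-0.1}\Bigr)+CM^2\varepsilon t .$$
Choose $c_*$ small, $M$ large, and then $t$ large. ∎

**Proposition 11.** *For every $a\ge2$ and $\varepsilon\in(0,1)$, and all sufficiently large $t$,*
$$\mathbb P\bigl(\operatorname{osc}_{B(0,t^a)}\phi>\varepsilon t\bigr)\le e^{-3t}.$$

*Proof.* The constants below do not depend on $a$, $\varepsilon$, or an exponent $a'>a$ that is chosen at the end. The threshold for $t$ may depend on all three. It suffices to prove the bound with $C\varepsilon t$ in place of $\varepsilon t$.

Put $h=t^{1/100}$, $R=t^{a'}$ and $\Omega(r)=\operatorname{osc}_{B(0,r)}\phi$.

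**Step 1: three events.** Each of the following has probability at least $1-e^{-4t}$ for large $t$.

*(E1) $\Omega(R)\le t^{C_1}$.*

This follows from (4.4) and Markov's inequality with $p=4t$.

For the second event, call $Q_x$ yellow if $|\omega_x|>k$, with a new threshold $k=k(\varepsilon)<1$. A *cluster* is a connected component of the union of the closed yellow cells. It is *big* if it has at least $c_1h$ cells. The small constants $c_1,c_2$ are fixed in Step 2 and depend only on $A$.

*(E2) The big clusters meeting $B(0,R)$ have at most $c_2\varepsilon t$ cells in total.*

A connected set of $j$ cells can be traversed in $2j$ steps, so at most $64^j$ such sets contain a given cell. In particular, all clusters are finite when the yellow probability $q$ is small. The number of possible families of big clusters meeting $B(0,R)$, with $n$ cells in total, is at most
$$2^n(CR^2)^{n/(c_1h)}64^n\le256^n .$$
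So (E2) fails with probability at most $\sum_{n>c_2\varepsilon t}(256q)^n$. Choose $k$ so that this is at most $e^{-4t}$.

By (4.4), there is a compact set $\mathcal A$ of configurations, with $\mathbb P(\mathcal A)\ge\frac12$, on which $F$ exists and $\sup_{\bar B(0,R)}|\phi|\le\sqrt h$.

*(E3) For all lattice points $x_1,x_2\in B(0,R)$ there is $\tilde\omega\in\mathcal A$ such that the set $S=\{x:|x|\le2R,\ \omega_x\ne\tilde\omega_x\}$ satisfies*
$$\sum_{x\in S}\bigl(\langle x-x_1\rangle^{-1}+\langle x-x_2\rangle^{-1}\bigr)\le t^{0.55}.$$

By (P3), this fails with probability at most $CR^4\exp(-ct^{1.1}/\log R)$.

**Step 2: contraction.** On these three events, we claim that
$$\Omega(r)\le\tfrac12\Omega(C_2r)+C\varepsilon t\qquad(t^2\le r\le R/C_2).\tag{5.4}$$
Fix $p_1,p_2\in B(0,r)$. Apply (E3) to nearest lattice points $x_1,x_2$, and put
$$\tilde F=F_{\tilde\omega},\qquad g=F\circ\tilde F^{-1},\qquad z_i=\tilde F(p_i).$$
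Take $L=C_3r$, with $C_3\ge1$ so large that $z_i\in B(0,c_*L)$. Take $C_2\ge2$ so large that $A^{-1}B(0,5L)\subset B(0,C_2r/2)$. Since $|\tilde F-A|\le\sqrt h$ on $\bar B(0,R)$, a degree argument gives
$$\tilde F^{-1}B(0,5L)\subset B(0,C_2r),\qquad|A\tilde F^{-1}(p)-p|\le\sqrt h\quad(|p|<5L).\tag{5.5}$$

Partition $h\mathbb Z^2\cap B(0,4L)$ as follows. Put $y$ in $Y_2$ if $A^{-1}B(y,3h)$ meets a big cluster of $\omega$. Otherwise, put $y$ in $Y_1$ if this set meets a cell $Q_x$ with $x\in S$. Put the remaining points in $Y_0$. We check the hypotheses of Lemma 10.

*Hypothesis 1.* For $y\in Y_0$, (5.5) shows that the two coefficients agree on $\tilde F^{-1}B(y,2h)$.

*Hypothesis 2.* Let $y\in Y_1$. Let $U$ be the union of the cells meeting $A^{-1}B(y,5h/4)$ and of all clusters touching those cells. None of these clusters is big. Put $U^+=\{\operatorname{dist}(\cdot,U)<1\}$. If $c_1$ is small, then
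$$\tilde F^{-1}B(y,h)\subset U\subset U^+\subset A^{-1}B(y,7h/4)\subset\tilde F^{-1}B(y,2h).$$
No yellow cell meets $U^+\setminus U$. Let $u=(1-\operatorname{dist}(\cdot,U))_+\circ F^{-1}$. By (Q1), $\int|\nabla u|^2\le Ch^2/(1-k)\le h^3$.

The function $u$ equals $1$ on the continuum $F(U)$ and vanishes outside $g(B(y,2h))$. Integrating along the lines perpendicular to a diameter of $F(U)$, and applying Cauchy–Schwarz,
$$o_y\le\operatorname{diam}F(U)\le\int|\nabla u|\le h^{3/2}|g(B(y,2h))|^{1/2}.$$

*Hypothesis 3.* Each $x\in S$ accounts for at most $C$ points of $Y_1$. So for $\rho\ge h$,
$$\#(Y_1\cap B(z_i,\rho))\le C\,\#(S\cap B(x_i,C\rho))\le C\rho t^{0.55}\le\rho t^{0.6}.$$

*Hypothesis 4.* A cluster with $n\ge c_1h$ cells is covered by $Cn/h$ disks of radius $h$. So it accounts for at most $Cn/h$ points of $Y_2$. Now use (E2), with $c_2$ small.

Finally, $(g-\mathrm{id})\circ\tilde F=F-\tilde F$ differs from $\phi$ by at most $\sqrt h$ on $B(0,R)$. Lemma 10 and (5.5) give $|\phi(p_1)-\phi(p_2)|\le\frac12\Omega(C_2r)+C\varepsilon t$. This proves (5.4).

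**Step 3: iteration.** Apply (5.4) $n=\lfloor(a'-a)\log t/\log C_2\rfloor$ times. By (E1),
$$\Omega(t^a)\le2^{-n}t^{C_1}+C\varepsilon t .$$
Choose $a'$ so large that the first term is at most $1$. ∎

## 6. Proofs of the theorems

Put
$$t=\log N,\qquad m=\lceil t^a\rceil,\qquad\ell=m^2,$$
where $a=a(\lambda)$ is a sufficiently large constant. Multiplicative constants may now depend on the fixed sets, points and test functions. We write $o_{\mathbb P}$ for little-$o$ in probability.

For $u\in\mathbb C$ let
$$\mathcal Q(u)=\mathbb E(\operatorname{Re}u\xi_0)^2=\tfrac12|u|^2\,\mathbb E|\xi_0|^2+\tfrac12\operatorname{Re}\bigl(u^2\,\mathbb E\xi_0^2\bigr).$$
Since $y^{-2}$ integrates to zero over annuli centered at $0$,
$$\int_{r<|Ax|<R}\mathcal Q\Bigl(\frac u{Ax}\Bigr)dx=\sigma^2|u|^2\log\frac Rr .\tag{6.1}$$

### Proof of Theorem 1

Positivity of $\sigma$ is Lemma 8. By (3.4) and (4.4), it remains to prove that $t^{-1}\sup_{NK}|\phi|\to2\sigma$ in probability. By monotonicity in $K$, we may assume that $K$ is a closed axis-parallel square. Put $V=NK\cap\mathbb Z^2$.

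**Step 1: reduction to independent sums.** Let $\phi_\ell(z)$ be the average of $\phi$ over $\{y:|A(y-z)|\le\ell\}$. Proposition 11, stationarity and a union bound over the $O(e^{2t})$ points of $V$ give
$$\sup_{NK}|\phi|=\max_V|\phi_\ell|+o_{\mathbb P}(t).$$

Average (4.3) over the same ellipse. The average of $e_x$ is $\mathcal O((\ell+|z-x|)^{-1-\kappa})$, so by (P2) the average of $e$ is $\mathcal O(\ell^{-\kappa})$. The average of $k_1(\cdot-x)$ equals $k_\ell(z-x)$, except for errors $O(\ell^{-2})$ at $O(\ell^2)$ sites. Hence
$$\phi_\ell(z)=\sum_x\xi_xf_z(x)+Z_N+O(1)+\mathcal O(\ell^{-\kappa}),\qquad f_z(x)=k_\ell(z-x)-k_N(-x).$$
Here the $O(1)$ term is deterministic, and
$$Z_N=\sum_x\xi_x(k_N-k_1)(-x)-e(0)=\mathcal O(\sqrt t)$$
does not depend on $z$.

For $z\in V$ we have
$$|f_z(x)|\le\frac C{\ell+|z-x|},\qquad|\nabla f_z(x)|\le\frac C{(\ell+|z-x|)^2},$$
and $|f_z(x)|\le CN/|x|^2$ for $|x|\ge CN$. Thus $\|f_z\|_2\le C\sqrt t$.

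Replace $f_z$ by $f_z(x_J)$ on each block $J$ with $|x_J|\le N^2$, and by zero on the other blocks. This changes $f_z$ by $O(m/\ell)$, both in $\ell^2(\mathbb Z^2)$ and in $L^2(\mathbb C)$. By (P2) and Lemma 9,
$$\sum_x\xi_xf_z(x)=S(z)+\mathcal O\bigl(\sqrt{t/m}\bigr),\qquad S(z)=\sum_{|x_J|\le N^2}\eta_Jf_z(x_J).$$
Taking a maximum over $V$ multiplies the $\mathcal O$ errors that depend on $z$ by at most $t^C$. So, for $a$ large,
$$\sup_{NK}|\phi|=\max_V|S|+o_{\mathbb P}(t).\tag{6.2}$$

Let $I$ be the set of pairs $(z,u)$ with $z\in V$ and $u^{\lceil t\rceil}=1$. Then $\log\#I=(2+o(1))t$, and $\max_I\operatorname{Re}(uS(z))=(1+o(1))\max_V|S|$.

**Step 2: Gaussian replacement.** Let $\eta_J'$ be independent centered Gaussians with the covariance of $\eta_J$, and define $S'$ from them as $S$ was defined. Define vectors $X_J\in\mathbb R^I$ by
$$X_{J,(z,u)}=t\operatorname{Re}\bigl(u\eta_Jf_z(x_J)\bigr),$$
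and define $X_J'$ likewise. Then $\|X_J\|_\infty=\mathcal O(t/m)$. For $a$ large,
$$\max_{i\in I}\sum_J\mathbb E|X_{J,i}|^3\le\frac{Ct^3}m\to0,\qquad\sum_J\mathbb E\bigl[\|X_J\|_\infty^31_{\|X_J\|_\infty>1}\bigr]\le CN^4\Bigl(\frac{Ct^C}m\Bigr)^t\to0.\tag{6.3}$$
The second bound uses the moment of order $t$. The same bounds hold for $X_J'$.

Put $\mathcal M(x)=\log\sum_ie^{x_i}$ and $\pi_i(x)=e^{x_i-\mathcal M(x)}$. Let $\Phi=\psi(\mathcal M/t^2)$, where $\psi$ is bounded with three bounded derivatives. Differentiation gives
$$|D^3\Phi(x)[y,y,y]|\le C\sum_i\pi_i(x)|y_i|^3 .$$
Also $e^{-2}\le\pi_i(x+y)/\pi_i(x)\le e^2$ when $\|y\|_\infty\le1$. So the remainder in the second-order Taylor expansion of $\Phi(x+y)$ is at most
$$C\sum_i\pi_i(x)|y_i|^3+C\|y\|_\infty^31_{\|y\|_\infty>1}.$$

Independently for each $J$, let $X_J^\tau$ equal $X_J$ with probability $\tau$ and $X_J'$ otherwise. Put $\Sigma=\sum_JX_J^\tau$ and $\Sigma_J=\Sigma-X_J^\tau$. Then
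$$\frac d{d\tau}\mathbb E\Phi(\Sigma)=\sum_J\mathbb E\bigl[\Phi(\Sigma_J+X_J)-\Phi(\Sigma_J+X_J')\bigr].$$
Expand around $\Sigma_J$. The terms of order at most two cancel. Since $X_J^\tau$ is independent of $\Sigma_J$ and $\mathbb P(\|X_J^\tau\|_\infty\le1)\ge\frac12$, we have $\mathbb E\pi_i(\Sigma_J)\le2e^2\,\mathbb E\pi_i(\Sigma)$. As $\sum_i\pi_i=1$, (6.3) shows that the derivative tends to zero uniformly in $\tau$.

Finally, $0\le\mathcal M(x)-\max_ix_i\le\log\#I=o(t^2)$. So it suffices to prove that $t^{-1}\max_I\operatorname{Re}(uS'(z))\to2\sigma$ in probability.

**Step 3: the Gaussian maximum.** By Lemma 9 and the $L^2$ approximation in Step 1,
$$\operatorname{Var}\operatorname{Re}(uS'(z))=\int\mathcal Q(uf_z)+o(1)$$
uniformly on $I$, and likewise for increments. By (6.1), these variances are at most $\sigma^2t+C$. The usual bound for the maximum of $\#I$ Gaussians gives
$$\mathbb E\max_I\operatorname{Re}(uS'(z))\le(2\sigma+o(1))t .$$
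By Gaussian concentration, the maximum has variance $O(t)$. It remains to prove the matching lower bound for its mean when $\sigma>0$.

Let $z,z'\in V$ with $d=|A(z-z')|>2\ell$. On the annulus $\ell<|A(x-z)|<d/2$ we have $f_z(x)-f_{z'}(x)=1/A(z-x)+O(1/d)$. The analogous statement holds around $z'$. By (6.1),
$$\operatorname{Var}\operatorname{Re}\bigl(S'(z)-S'(z')\bigr)\ge2\sigma^2\log\frac{|z-z'|}\ell-C.\tag{6.4}$$

Fix an integer $q\ge2$. For some $z_0$ and some $n\sim t/\log(2q)$, the set $V$ contains all the points
$$z=z_0+\ell^2\sum_{j=0}^{n-1}(2q)^jd_j,\qquad d_j\in\{0,\dots,q-1\}^2 .$$
On these points define the branching random walk $\mathcal B(z)=\sum_{j=0}^{n-1}g_{(d_j,\dots,d_{n-1})}$. Here the $g$'s are independent centered Gaussians of variance $\sigma^2\log(2q)$.

Suppose $j$ is the largest index at which the digits of $z$ and $z'$ differ. Then
$$|z-z'|\ge\tfrac12\ell^2(2q)^j,\qquad\operatorname{Var}\bigl(\mathcal B(z)-\mathcal B(z')\bigr)=2(j+1)\sigma^2\log(2q).$$
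For large $N$, (6.4) shows that the increments of $\operatorname{Re}S'$ have larger variance than those of $\mathcal B$. The Sudakov–Fernique inequality gives $\mathbb E\max_V\operatorname{Re}S'\ge\mathbb E\max\mathcal B$.

Choosing the best child in each generation gives
$$\mathbb E\max\mathcal B\ge n\sigma\sqrt{\log(2q)}\,m_q ,$$
where $m_q$ is the expected maximum of $q^2$ independent standard Gaussians. Since $m_q\sim2\sqrt{\log q}$, letting $N\to\infty$ and then $q\to\infty$ gives the lower bound $(2\sigma-o(1))t$. With (6.2) and Step 2, this proves Theorem 1. ∎

### Proof of Theorem 2

(a) Fix a finite set of points containing $0$ and $1$. Choose $\theta>0$ so that the ellipses $\{y:|A(y-z)|\le\theta\}$ around these points are disjoint. Put
$$Y(z)=\sum_J\eta_J\,(k_\ell-k_{\theta N})(Nz-x_J).$$
We have $\|k_1-k_\ell\|_2=O(\sqrt{\log\ell})$ and $\|k_{\theta N}(Nz-\cdot)-k_{\theta N}(-\cdot)\|_2=O(1)$. So (4.3), (P2) and Lemma 9 give
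$$\phi(Nz)=Y(z)-Y(0)+\mathcal O(\sqrt{\log\ell}).$$
The variables $Y(z)$ involve disjoint sets of blocks, so they are independent. By (6.1), $\operatorname{Var}\operatorname{Re}(uY(z))=(\sigma^2|u|^2+o(1))t$. The third absolute moments of the summands add up to $O(m/\ell)$. Lyapunov's theorem gives $Y(z)/\sqrt t\Rightarrow\sigma G_z$, and (3.4) completes the proof.

(b) Let $\mathcal L=\bar\partial-\mu_\lambda\partial$. Then $\mathcal LA=0$, and $\mathcal L(1/A)$ is $\pi(1+\mu_\lambda)$ times the Dirac mass at $0$. For $\psi\in C_c^\infty$,
$$N\int\psi\,\mathcal Lw_\delta=-\frac N{F(N)}\int\mathcal L\psi(z)\,\phi(Nz)\,dz .$$
Insert (4.3). The terms that do not depend on $z$ drop out. The bounded periodic function $\mathbb E\phi(N\cdot)$ converges weakly to a constant, so it contributes $o(1)$. As in Step 1 above, the term $e(N\cdot)$ and the replacement of $k_1$ by $1/A$ contribute $\mathcal O(N^{-\kappa})$. Hence
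$$N\int\psi\,\mathcal Lw_\delta=\frac{\pi(1+\mu_\lambda)}N\sum_x\xi_x\psi(x/N)+o_{\mathbb P}(1).$$
By (P2) and Lemma 9, we may replace the sum by $\sum_J\eta_J\psi(x_J/N)$. Lyapunov's theorem and the Cramér–Wold device give the stated limit. ∎
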